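\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathcal{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\X{\mathfrak{X}}
\newcommand\g{\mathfrak{g}}
\newcommand\s{\mathfrak{s}}
\newcommand\Al{\mathfrak{A}}
\newcommand\K{\mathcal{K}}
\newcommand\T{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Ergodicity for non-orientable surfaces and compact groups]{Ergodicity on moduli spaces of non-orientable surfaces for all compact connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

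\begin{abstract}
Let $M$ be a compact non-orientable surface with $\chi(M)\le-2$ and let $G$ be any compact connected Lie group. We show that the Dehn twists of $M$ act ergodically on each connected component of almost every relative character variety. This extends a theorem of Palesi for $\SU(2)$. In genus at least two, we determine exactly the boundary conditions for which ergodicity holds. In genus one, it holds when one boundary class is regular and avoids finitely many hyperplanes, and it can fail on these hyperplanes. For semisimple $G$, the twists about separating curves suffice.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=N_{g,m}$ be the compact non-orientable surface with $g\ge1$ crosscaps and $m\ge0$ boundary components. We have $\chi(M)=2-g-m$ and
$$\pi=\pi_1(M)=\langle A_1,\dots,A_g,C_1,\dots,C_m\mid A_1^2\cdots A_g^2C_1\cdots C_m\rangle .$$
Let $G$ be a compact connected Lie group with Lie algebra $\g$. We write $[x]$ for the conjugacy class of $x$, and $[G]$ for the set of classes. Given $\C=(\C_1,\dots,\C_m)\in[G]^m$, put
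$$\Hom_\C=\{\rho\in\Hom(\pi,G)\mid\rho(C_i)\in\C_i\},\qquad\X_\C(M)=\Hom_\C/G .$$
The mapping class group $\Gamma_M$, which fixes the boundary pointwise, acts on the {\it relative character variety} $\X_\C(M)$. It preserves the class of a natural measure $\nu_\C$, recalled in Section \ref{s:measure}. We denote by $\T_M\subset\Gamma_M$ the subgroup generated by Dehn twists, and by $\K_M\subset\T_M$ the subgroup generated by twists about separating curves. Both preserve each connected component of $\X_\C(M)$.

For orientable surfaces, ergodicity was proved by Goldman \cite{go97} when $G=\SU(2)$, and a second proof was given by Goldman and Xia \cite{GX}. Pickrell and Xia \cite{PX1,PX2} treated every compact connected group and every boundary condition in genus at least two. On closed orientable surfaces, separating twists were studied by Funar and March\'e \cite{FM} for $\SU(2)$, and the Torelli group by Bouilly \cite{bouilly}. We refer to \cite{survey} for a recent survey.

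The non-orientable case was taken up by Palesi \cite{palesi}, for $G=\SU(2)$ and $\chi(M)\le-2$. He expected a similar result for other compact groups, and pointed to the two-holed Klein bottle and the three-holed projective plane as the difficulty. Our first result confirms this expectation in the whole range.

\begin{theorem}\label{t:generic}
Let $G$ be a compact connected Lie group and let $\chi(M)\le-2$. For almost every $\C\in[G]^m$, the group $\T_M$ acts ergodically on each connected component of $\X_\C(M)$.
\end{theorem}

This follows from two results on individual boundary conditions. For a simple ideal $\s$ of $\g$, let $m_\s$ be the number of classes $\C_i$ which act non-trivially on $\s$. In genus at least two the answer is complete.

\begin{theorem}\label{t:two}
Let $g\ge2$ and let $\C\in[G]^m$ be arbitrary. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The group $\T_M$ acts ergodically on each connected component of $\X_\C(M)$.
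\item Every $\Gamma_M$-invariant measurable function is almost everywhere constant on each connected component of $\X_\C(M)$.
\item We have $g+m_\s\ge4$ for every simple ideal $\s$. Moreover, if $g=2$, the images of the $\C_i$ generate a dense subgroup of the torus $G/[G,G]$.
\end{enumerate}
If {\rm(c)} holds and $G$ is semisimple, then {\rm(a)} holds for $\K_M$. If $G$ is also simply connected, then $\K_M$ is ergodic on the whole of $\X_\C(M)$.
\end{theorem}

An element is {\it regular} if the dimension of its centralizer is the rank of $G$. Let $\Al$ be the closed Weyl alcove of $[\g,\g]$. We say that a class $\C_1$ {\it avoids} a subset of $\Al$ if no point $p$ of this subset satisfies $\Ad(\exp p)\in\Ad(\C_1)$.

\begin{theorem}\label{t:one}
Let $g=1$. Suppose that $\C_1$ is regular and that $m_\s\ge3$ for every simple ideal $\s$.
\begin{enumerate}[\rm(a)]
\item The action of $\K_M$ on $\X_\C(M)$ has finitely many ergodic components, and they are open up to null sets.
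\item If $\C_1$ avoids a certain finite union of hyperplanes, which depends on $\C_2,\dots,\C_m$, then $\K_M$ acts ergodically on each connected component of $\X_\C(M)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hyperplanes cannot be dispensed with. In Section \ref{s:example} we give a connected relative $\SU(2)$-character variety of $N_{1,3}$, with regular boundary classes, on which $\Gamma_M$ is not ergodic. The same example shows that for an open set of $\C$ there are two invariant components. So in genus one, \cite[Theorem 2]{palesi} has to be read component by component.
\end{remark}

\begin{remark}
One case is left open here: genus one when no boundary class is regular.
\end{remark}

\begin{remark}
The passage from Dehn twists to flows and then to an infinitesimal problem follows \cite{go97,PX1,GX}. The comparison of an invariant function in several coordinate systems follows \cite{palesi}. Lemma \ref{l:complex} adapts the subharmonicity argument behind the theorem of the fixed part and Deligne's semisimplicity theorem, in the measurable form developed by Forni \cite{forni} and Filip \cite{filip}. Hodge structures on tangent spaces of character varieties are also used in \cite{FGLM}.
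\end{remark}

\subsection*{Summary}
Section \ref{s:prelim} collects facts on surfaces and on conjugacy classes. In Section \ref{s:measure} we cut $M$ along $g$ one-sided curves, and identify almost all of $\Hom_\C$ with finitely many copies of a space of representations of the planar surface so obtained.

The main step is in Section \ref{s:four}, on the four-holed sphere. We show that the characters of simple curves determine a generic representation infinitesimally, even when two of the boundary classes are very singular. Indeed their level sets are symplectic by Hodge theory, while some of them are also compact and exact. Section \ref{s:planar} turns this into an ergodicity statement for planar surfaces.

In Section \ref{s:sc} we compare different ways of cutting $M$, which settles the case of simply connected groups. Section \ref{s:general} treats the other groups and contains the non-ergodic examples.

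\section{Preliminaries}\label{s:prelim}

\subsection{Non-orientable surfaces}
Cutting $M$ along the one-sided curves $A_1,\dots,A_g$ leaves a planar surface $S$. Its boundary loops $A_1^2,\dots,A_g^2,C_1,\dots,C_m$ will be called {\it letters}, as will their images under a representation. Every simple closed curve in $S$ separates $M$.

Any such choice of curves and letters is a {\it standard system}. The order of the letters in the relation can be changed by the Hurwitz moves $(x,y)\mapsto(xyx^{-1},x)$, which keep the curves. If the relation begins with two letters $A^2E$, the identity
\begin{equation}\label{e:slide}
A^2E=(AE^{-1}A^{-1})(AE)^2
\end{equation}
gives another standard system, obtained by sliding the hole or crosscap $E$ along $A$. The curve $A$ is replaced by $AE$, and the other curves keep their isotopy classes. The class of the letter $E$ is inverted, which affects none of our hypotheses.

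The twist about a two-sided curve $\delta$ conjugates or multiplies some generators by $\rho(\delta)$. Joining $\rho(\delta)$ to $1$ in a maximal torus shows that it preserves each connected component of $\Hom_\C$.

\subsection{Conjugacy classes}
{\it Until Section \ref{s:general}, the group $G$ is simply connected}, except in the definition of the measure. Let $r$ be its rank and $T$ a maximal torus. We fix an invariant inner product on $\g$, write $x\xi$ for $\Ad(x)\xi$, and denote fixed subspaces by $\g^x$. We identify $[G]$ with $\Al$. The regular elements form a copy of $G/T\times\Al^\circ$, whose complement has codimension $3$. A tuple or a representation is {\it irreducible} if its centralizer is finite.

\begin{lemma}\label{l:diff}
\begin{enumerate}[\rm(a)]
\item Let $\mu:\C_0\times\dots\times\C_n\to G$ be the product map. The orthogonal complement of the image of $d\mu$ at a tuple is the Lie algebra of its centralizer.
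\item Consider a smooth path of representations of a finitely generated group, along which the centralizer has constant dimension. If $u$ is the tangent cocycle at $\rho$ and $\xi$ is fixed by $\rho$, then $[\xi,u]$ is a coboundary. In particular, for such a path of single elements $x$, the component of $u$ in $\g^x$ is central in $\g^x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the image is $\sum_ic_0\cdots c_{i-1}(1-c_i)\g$. A vector is orthogonal to it exactly when it is fixed by $c_0$, then by $c_1$, and so on. For (b), extend $\xi$ to a smooth path of fixed vectors and differentiate, to get $[u(\gamma),\xi]=(1-\rho(\gamma))\dot\xi$.
\end{proof}

\begin{lemma}\label{l:class}
Let $G$ be simple and let $\C_1$ be a non-central class.
\begin{enumerate}[\rm(a)]
\item If $x$ is regular, the set of $c\in\C_1$ for which $(x,c)$ is reducible has codimension at least $2$.
\item If a torus $D$ commutes with $c\in\C_1$, then $1-c$ has rank at least $2\dim D$ on $(\g^D)^\perp$.
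\item If $[x]$ lies in an open facet of $\Al$, then $xc$ is regular for all $c$ in a dense open subset of $\C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $G$ on the compact connected manifold $\C_1$ has finite kernel. A maximal torus has finitely many stabilizers in $\C_1$, and the fixed set of a circle has positive even codimension. This gives (a). The isotropy representation of $D$ on $(1-c)\g$ has finite kernel, which gives (b).

For (c), consider the dense open set of $c$ where $\mathfrak l=\g^{xc}$ has minimal dimension. By Lemma \ref{l:diff}(b), $[\mathfrak l,\mathfrak l]$ is orthogonal to the image of $d\mu$ on $[x]\times\C_1$, so it lies in $\g^x\cap\g^c$. If it is not zero, it equals $[\g^x,\g^x]\cong\mathfrak{su}(2)$. This algebra would then fix an open subset of $\C_1$, which is impossible.
\end{proof}

By (a) and Lemma \ref{l:diff}(a), if $x$ is regular and $c$ is chosen at random in $\C_1$, then $[xc]$ has an absolutely continuous distribution in $\Al$.

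Still for simple $G$, let $W$ be the irreducible representation whose highest weight is the highest short root. (If there is one root length, all roots count as short.) It has an invariant symmetric bilinear form. Its non-zero weights are the short roots, each with multiplicity one. Choose weight vectors with $(v_\alpha,v_{-\alpha})=1$, and put
$$\psi_\alpha(h)=(hv_\alpha,v_\alpha),\qquad h\in G_\CC .$$
Then $\psi_\alpha(tht^{-1})=t^{-2\alpha}\psi_\alpha(h)$ for $t\in T$.

\begin{lemma}\label{l:fourier}
Let $\alpha$ be a short root.
\begin{enumerate}[\rm(a)]
\item The coefficient of $t^{-2\alpha}$ in $t\mapsto\tr_W(x\,tct^{-1})$ is $\psi_{-\alpha}(x)\psi_\alpha(c)$.
\item The function $\psi_\alpha$ vanishes identically on no non-central class.
\item Let $\C_0$ be regular and $\C_1$ non-central. Then $\psi_\alpha(x)\ne0$ almost everywhere on the manifold
$$E=\{(x,b)\in\C_0\times\C_1\mid xb\text{ is a regular element of }T\}.$$
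\end{enumerate}
\end{lemma}

\begin{proof}
(a) The only weights of $W$ which differ by $2\alpha$ are $\alpha$ and $-\alpha$.

(b) The short roots generate the root lattice and form one Weyl orbit. So the class contains some $t\in T$ with $t^\alpha\ne1$. The vector $v_\alpha$ generates a three-dimensional module under the root subgroup $\SU(2)$, on which $t$ acts as a non-trivial rotation. Some conjugate $h$ of this rotation moves the isotropic line $\CC v_\alpha$. Distinct isotropic lines in dimension three are not orthogonal, so $\psi_\alpha(h)\ne0$.

(c) On $E$ we have $\psi_\alpha(x)=(xb)^{-\alpha}\psi_\alpha(b)$. Choose a Borel subgroup $B=T_\CC N$ for which $\alpha$ is dominant. Then $\psi_\alpha$ is invariant under conjugation by $N$. Let $Z$ be the set of pairs in the complexified classes with $xb\in B$.

At a point of $Z$, the map $x'\mapsto x'bB$ from $\C_0^\CC$ to $G_\CC/B$ is a submersion, because $\g_\CC^x\cap\operatorname{Lie}N=0$. Hence $Z$ is smooth and its projection to $\C_1^\CC$ is a submersion. By (b), $\psi_\alpha(b)$ vanishes on no open subset of $Z$. Now $E$ is a real form of the complex manifold $E_\CC$ defined in the same way, and conjugation embeds $N\times E_\CC$ as an open subset of $Z$. So the analytic function $\psi_\alpha(b)$ vanishes on no open subset of $E$.
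\end{proof}

\subsection{Planar surfaces}\label{s:planarprelim}
Let $S$ be a sphere with holes $\partial_0,\dots,\partial_n,\partial_\infty$. We view
$$Y=\C_0\times\dots\times\C_n$$
as a space of representations of $\pi_1(S)$, and give it the product of the invariant probability measures. The holonomy around $\partial_\infty$ is the inverse of $z=c_0\cdots c_n$. Put $Y_\lambda=\{[z]=\lambda\}$. Hurwitz moves are measure-preserving polynomial isomorphisms between such products, and mapping classes act by compositions of them.

Let $H_\rho$ be the parabolic cohomology, that is, the kernel of $H^1(S;\g)\to H^1(\partial S;\g)$. The cup product is a symplectic form $\omega$ on it. If $\rho$ is irreducible, $H_\rho$ is the quotient of $T_\rho Y_\lambda$ by the tangent space of the $G$-orbit. We use three known results.

\begin{enumerate}[(P1)]
\item For a real polynomial class function $\varphi$ and a simple curve $\delta$, the function $\varphi_\delta(\rho)=\varphi(\rho(\delta))$ has differential $u\mapsto\langle\nabla\varphi(\rho(\delta)),u(\delta)\rangle$. Its $\omega$-dual generates the {\it Goldman flow}, which conjugates one side of $\delta$ by $\exp(s\nabla\varphi(\rho(\delta)))$ \cite{go86}. The vectors $\nabla\varphi(y)$ lie in $\g^y$, and span it if $y$ is regular.
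\item The manifold $\C_0\times\C_1$ carries an invariant $2$-form $\Omega$ with $d\Omega=-\mu^*\eta$, where $\eta$ is a closed $3$-form on $G$. Its contraction with the vector field of any $\xi\in\g$ is pulled back by $\mu$. On $\ker d\mu$ it induces the cup product of the pair of pants \cite{AMM,GHJW}.
\item The sets $Y_\lambda$ are connected or empty. For fixed $\C_1,\dots,\C_n$, the set of pairs $([x],[xc_1\cdots c_n])$ with $x\in G$ and $c_i\in\C_i$ is a convex polytope in $\Al^2$ \cite{MW}, \cite[Theorem 7.2]{AMM}.
\end{enumerate}

\begin{lemma}\label{l:exact}
Let $p_0\in\Al^\circ$ and $p_1\in\Al$. Put $x=\exp(-p_0)$, $\C_0=[x]$, $\C_1=[\exp p_1]$ and $y_*=\exp(p_1-p_0)$. Then $\exp p_1$ is the only $b\in\C_1$ with $[xb]=[y_*]$. If $[y]$ is close enough to $[y_*]$, the pull-back of $\Omega$ by any smooth map with values in $\mu^{-1}(y)$ is exact.
\end{lemma}

\begin{proof}
The distance from $x^{-1}$ to $b$ depends only on $[xb]$. A shortest geodesic from $x^{-1}$ to $\C_1$ is orthogonal to $\C_1$, hence to every class that it meets. Since $x$ is regular, it lies in $T$. It therefore lifts to a segment from $p_0$ to the orbit of $p_1$ under the affine Weyl group. The unique point of this orbit nearest to $p_0$ is $p_1$. This proves the first assertion.

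It follows that $\mu^{-1}(y_*)$ is one orbit of the centralizer of $y_*$. By (P2), $\Omega$ vanishes on it. Write $\eta=d\beta$ near $y_*$. The closed form $\Omega+\mu^*\beta$ vanishes on the orbit, so it is exact on a tubular neighborhood. This neighborhood contains all nearby fibers, and $\mu^*\beta$ vanishes on each of them. We conclude by conjugation.
\end{proof}

Let $\mathcal D$ be the set of simple curves which separate $\partial_0$ from $\partial_\infty$, including the peripheral ones. Let $\mathcal A$ be the span of the functions $\varphi_\delta$ with $\delta\in\mathcal D$, and put
$$U_\rho=\{u\in H_\rho\mid dF(u)=0\text{ for all }F\in\mathcal A\}.$$
After Hurwitz moves, any curve of $\mathcal D$ takes the form $c_0c_1\cdots c_j$.

\section{The measure on the moduli space}\label{s:measure}

\subsection{Definition}
For any compact connected $G$, the space $\Hom_\C$ is the fiber over $1$ of
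$$q:G^g\times\textstyle\prod\C_i\longrightarrow G,\qquad q(a,c)=a_1^2\cdots a_g^2c_1\cdots c_m .$$
Let $R\subset\Hom_\C$ be the analytic manifold of points where $q$ is a submersion. The Dirac distribution of $q$, with respect to the invariant measures, is a smooth positive density on $R$. We let $\nu_\C$ be its push-forward to $\X_\C(M)$. Only its class matters, which is the Lebesgue class of $R$. When $m>0$, Sard's theorem shows that for almost every $\C$ we have $R=\Hom_\C$, and that $\nu_\C$ is in the class of the disintegrated Haar measure used in \cite{palesi}.

As in Lemma \ref{l:diff}(a), a representation lies outside $R$ exactly when $\pi$ acts on some non-zero vector of $\g$ by the orientation character. So $R$ and its measure class are $\Gamma_M$-invariant, and do not depend on the standard system. Also $\rho\in R$ as soon as some $a_j^2$ is regular. We regard functions on $\X_\C(M)$ as $G$-invariant functions on $R$.

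\subsection{The sheets}
We return to simply connected $G$, and assume
\begin{equation}\label{e:H}
g+m_\s\ge4\text{ for every simple ideal }\s,\quad\text{and $\C_1$ is regular if }g=1 .
\end{equation}
Put $k_j=a_j^2$.

\begin{proposition}\label{p:full}
At almost every point of $R$, all the $k_j$ are regular.
\end{proposition}

\begin{proof}
We may assume that $G$ is simple. Let $\mathfrak z$ be the subalgebra fixed by $\rho(\pi_1S)$, and let $\mathfrak l_j=\g^{k_j}$. Suppose that the statement fails. By analyticity there is an open subset of $R$ on which some $\mathfrak l_j$ is not abelian. We may assume that $\mathfrak z$ and all the $\mathfrak l_j$ have constant dimension there, and we work at a point of this set.

Let $N_j$ be the number of positive roots of $\mathfrak l_j$, and put $\mathfrak p_j=[\mathfrak l_j,\mathfrak l_j]\cap\g^{a_j}$. This is the fixed algebra of an involution, so $\dim\mathfrak p_j\ge N_j$. We claim that
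\begin{equation}\label{e:N}
\textstyle\sum N_j\le\sum\dim\mathfrak p_j\le\dim\mathfrak z .
\end{equation}
Otherwise there are $v_j\in\mathfrak p_j$, not all zero, whose sum is orthogonal to $\mathfrak z$. By the exact sequence $H^1(S;\g)\to H^1(\partial S;\g)\to\mathfrak z^*$, some class on $S$ restricts to $v_j$ on $A_j^2$ and to $0$ on the $C_i$. It extends over the crosscaps because $a_j$ fixes $v_j$, and so it is tangent to $R$. By Lemma \ref{l:diff}(b), each $v_j$ is central in $\mathfrak l_j$, hence zero. This proves \eqref{e:N}. In particular $\mathfrak z\ne0$.

Let $D$ be the torus generated by a maximal abelian subalgebra of $\mathfrak z$, let $d\ge1$ be its dimension, and put $V=(\g^D)^\perp$. A parabolic class on $S$ with coefficients in $V$ extends by zero to $M$. A generic element of $\operatorname{Lie}D$ acts invertibly on $V$, so by Lemma \ref{l:diff}(b) every such class is zero. The Euler characteristic formula for parabolic cohomology then reads
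$$0=\sum_j\rk(1-k_j)|_V+\sum_i\rk(1-c_i)|_V-2\dim V+2(\dim\mathfrak z-d).$$
The algebra $\g^D$ contains a Cartan subalgebra of $\mathfrak l_j$, so $\rk(1-k_j)|_V\ge\dim V-2N_j$. With \eqref{e:N} we obtain
$$(g-2)\dim V+\sum_i\rk(1-c_i)|_V\le2d .$$
But $\dim V\ge2d$, a non-central $c_i$ contributes at least $2d$ by Lemma \ref{l:class}(b), and a regular one contributes $\dim V$. By \eqref{e:H} the left side is at least $4d$, a contradiction.
\end{proof}

Let $\Sigma$ be the manifold of tuples $(k_1,\dots,k_g,c_1,\dots,c_m)\in G^g\times\prod\C_i$ with product $1$. Let $\Sigma^\circ$ be the part where all the $k_j$ are regular. Its complement has codimension at least $2$. For $g\ge2$ this is because any given $k_j$ can be taken as a free coordinate. For $g=1$ it follows from Lemmas \ref{l:class}(a) and \ref{l:diff}(a). Hence $\Sigma^\circ$ is connected and non-empty.

The hyperplanes on which $a^2$ is singular cut $\Al$ into $2^r$ open {\it small alcoves}. The elements with class in a given small alcove are mapped by squaring diffeomorphically onto the regular elements. So, up to a null set, $R$ is the union of $2^{rg}$ copies of $\Sigma^\circ$, indexed by the small alcoves containing $[a_1],\dots,[a_g]$. We call them {\it sheets}.

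\section{The four-holed sphere}\label{s:four}

In this section $G$ is simple and $Y=\C_0\times\C_1\times\C_2$, where $\C_0$ is regular and $\C_1,\C_2$ are non-central. We write $\rho=(x,b,c)$, $y=xb$ and $z=xbc$.

\begin{proposition}\label{p:four}
For almost every $\rho\in Y$ we have $U_\rho=0$.
\end{proposition}

Let $Y'$ be the set of irreducible points where $z$ is regular and the differentials of $\mathcal A$ have maximal rank. It is open, of full measure and invariant under mapping classes. Over $Y'$ the spaces $U_\rho\subset H_\rho$ form vector bundles of constant rank. It is thus enough to find one point of $Y'$ where $U_\rho=0$.

\subsection{The Hodge norm}
Identify the interior of $S$ with $(\R^2\setminus\frac12\Z^2)/(\Z^2\rtimes\pm1)$. A point $\tau$ of the upper half-plane $\mathbb H$ defines the complex coordinate $s_1+\tau s_2$. The pure mapping class group acts on $\mathbb H$ as $\Gamma(2)/\pm1$, which is generated by two parabolic elements.

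We use the Hodge theory of unitary local systems \cite{zucker,timm}; see also \cite[Section 4]{LL}. Each $u\in H_\rho$ has a unique square-integrable harmonic representative. Its norm $\|u\|_\tau$ is the infimum of the $L^2$-norms of the compactly supported representatives. The Hodge star gives a complex structure $J_\tau$ on $H_\rho$, compatible with $\omega$, such that $\|u\|_\tau^2=\omega(u,J_\tau u)$. The space of $(1,0)$-classes depends holomorphically on $\tau$. We note three consequences.

\begin{enumerate}[(H1)]
\item The functions $\tau\mapsto\log\|u\|_\tau$ are uniformly Lipschitz for the hyperbolic metric, by the quasiconformal invariance of the $L^2$-norm.
\item The norm, and hence $J_\tau$, is continuous in $\rho\in Y'$. Indeed a compactly supported representative can be continued to nearby $(\rho,u)$, so the norm is upper semicontinuous. It is self-dual for $\omega$, so it is also lower semicontinuous.
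\item If $\|u\|_\tau$ is bounded on $\mathbb H$, then $u\in U_\rho$. Indeed, let $\delta$ be non-peripheral and let $v\in\g^{\rho(\delta)}$ be a unit vector. If $\delta$ is the core of an annulus of modulus $\ell$, the Cauchy--Schwarz inequality gives $\langle v,u(\delta)\rangle^2\le\|u\|_\tau^2/\ell$. As $\tau$ varies, $\ell$ is unbounded.
\end{enumerate}

\begin{lemma}\label{l:complex}
For every $\rho\in Y'$, the space $U_\rho$ is stable under $J_\tau$. In particular $\omega$ is non-degenerate on it.
\end{lemma}

\begin{proof}
Fix $\tau_0$. Let $h_\rho(\tau)$ be the logarithm of the determinant of the Hodge inner product on $U=U_\rho$ at $\tau$, relative to the one at $\tau_0$. We compute its Laplacian at a point $\tau_1$. Put $J=J_{\tau_1}$ and write $J_\tau=(1-K)J(1-K)^{-1}$, where $K=K(\tau)$ is symmetric and anticommutes with $J$. This is the Siegel disc coordinate, so $K(\tau)$ is holomorphic for the complex structure $K\mapsto\pm JK$. The inner product at $\tau$ is given by the operator $(1+K)(1-K)^{-1}$. If $P$ is the orthogonal projection on $U$ at $\tau_1$, then
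$$h_\rho(\tau)-h_\rho(\tau_1)=2\tr(PK)+2\|(1-P)KP\|^2+O(\|K\|^3),$$
with the Hilbert--Schmidt norm. The first term is harmonic. So $h_\rho$ is subharmonic. If it is harmonic, then $\dot J$ and $J\dot J$ preserve $U$, for every first derivative $\dot J$ of $J_\tau$ at every point.

Put $h=\int_{Y'}h_\rho\,d\rho$. It is subharmonic, and Lipschitz by (H1). Mapping classes preserve the measure and the bundle $U$, so $h(\gamma\tau)=h(\tau)+h(\gamma\tau_0)$ for $\gamma\in\Gamma(2)$. If $\gamma$ is parabolic, then $n\,h(\gamma\tau_0)=h(\gamma^n\tau_0)=O(\log n)$, so $h(\gamma\tau_0)=0$. Hence $h$ descends to the thrice-punctured sphere $\mathbb H/\Gamma(2)$. In a coordinate $w$ at a puncture it is $O(\log\log|w|^{-1})$. The maximum principle applied to $h+\epsilon\log|w|$ shows that $h$ is bounded above, so it is constant. By the mean value inequality, $h_\rho$ is harmonic for almost every $\rho$.

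Fix such a $\rho$. By integration, $(J_\tau-J_{\tau'})U\subset U$. So the spaces
$$U_0=\{u\in U\mid J_\tau u\in U\}\qquad\text{and}\qquad U_+=U+J_\tau U$$
are independent of $\tau$ and stable under every $J_\tau$. The same holds for the $\omega$-orthogonal complement $U_1$ of $U_0$ in $U_+$. Thus $\dot JU_1\subset U_1$. On the other hand $\dot JU\subset U_0$, and $\dot J$ anticommutes with $J$, so $\dot JU_+\subset U_0$. Therefore $\dot J$ vanishes on $U_1$, and the Hodge norm on $U_1$ does not depend on $\tau$. By (H3), $U_1\subset U$. As $U_1$ is complex, it lies in $U_0$, so it is zero. This proves the lemma for almost every $\rho$, and (H2) extends it to all of $Y'$.
\end{proof}

\subsection{The choice of a level set}
By Noetherianity, we can choose a polynomial map $\Phi:Y\to\R^N$ with components in $\mathcal A$, whose differentials span those of $\mathcal A$ at each point. We include enough components to determine $[y]$ and $[z]$. The set where $\Phi$ does not have maximal rank has a semi-algebraic image, of dimension less than this rank. So for almost every $\rho$:
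\begin{enumerate}[(1)]
\item the rank of $\Phi$ is maximal along the whole fiber through $\rho$.
\end{enumerate}
This fiber is then a compact manifold with tangent spaces $\ker d\Phi$.

Conjugate $\rho$ so that $y=\exp(-p)$ with $p\in\Al$, and write $\C_2=[\exp p_2]$ with $p_2\in\Al$. The distributions of $[y]$ and $[z]$ are absolutely continuous. Together with Lemma \ref{l:fourier}(b),(c), this shows that almost every $\rho$ also satisfies:
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item $y$ generates a dense subgroup of $T$, and $z$ and $\exp(p_2-p)$ are regular;
\item $\psi_{-\alpha}(x)\psi_\alpha(c)\ne0$ for every short root $\alpha$.
\end{enumerate}
We now apply Lemma \ref{l:exact} twice. For $(\C_0,\C_1)$ it gives a non-empty open set of pairs $(x,b)$. For $([y],\C_2)$ it then gives a neighborhood of $\exp p_2$ in which to take $c$. By Fubini's theorem we can fix a point $\rho$ satisfying (1), (2), (3) and:
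\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item $\Omega$ has exact pull-backs from the fiber over $y$ in $\C_0\times\C_1$, and from the fiber over $z$ in $[y]\times\C_2$;
\item for the elements $c'\in\C_2$ with $[yc']=[z]$, there is a smooth choice of $k(c')\in G$ conjugating $yc'$ to $z$.
\end{enumerate}
To get (5), note that by the uniqueness in Lemma \ref{l:exact} all these $c'$ tend to $\exp p_2$ when $c$ does. So $yc'$ stays in a small neighborhood of the regular element $\exp(p_2-p)$, where it can be conjugated smoothly into $\exp\Al^\circ$.

\subsection{Conclusion}
Let $L$ be the connected component of $\rho$ in
$$\{\rho'=(x',b',c')\mid\Phi(\rho')=\Phi(\rho),\ x'b'=y\}.$$
This set is a fiber of an equivariant map from a $\Phi$-fiber to $G/T$. So $L$ is a compact manifold, stable under $T$.

The word $xc$ is a curve of $\mathcal D$, and so are its images $x\,y^ncy^{-n}$ under the twist about $y$. Hence $\tr_W(x'y^nc'y^{-n})$ is constant on $L$. By (2), so is $\tr_W(x'tc't^{-1})$ for every $t\in T$. By (3) and Lemma \ref{l:fourier}(a), the functions $\psi_\alpha(c')$ vanish nowhere on $L$.

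Choose $r$ linearly independent short roots. The arguments of the corresponding $\psi_\alpha(c')$ define a map $L\to(\mathbb S^1)^r$, which is equivariant for an isogeny $T\to(\mathbb S^1)^r$. So $T$ acts on $L$ with finite stabilizers, and $L\subset Y'$. The fiber $L_1$ of this map through $\rho$ is a compact manifold transverse to the $T$-orbits, and $T_{\rho'}L_1\cong U_{\rho'}$ at each point. By Lemma \ref{l:complex}, $\omega$ defines a non-degenerate $2$-form on $L_1$.

The classes tangent to $L_1$ vanish on the curve $y$, so they have representatives supported away from it. Thus $\omega$ is the sum of the cup products of the two pairs of pants. By (P2), these are the pull-backs of $\Omega$ by the maps
$$\rho'\longmapsto(x',b')\qquad\text{and}\qquad\rho'\longmapsto k(c')\,(y,c')\,k(c')^{-1}.$$
Both are exact by (4). By Stokes' theorem, a compact manifold with an exact non-degenerate $2$-form has dimension zero. So $U_\rho=0$, and Proposition \ref{p:four} is proved.\qed

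\section{Planar surfaces and Goldman flows}\label{s:planar}

We use the notation of Section \ref{s:planarprelim}. The group $G$ need not be simple.

\begin{proposition}\label{p:planar}
Suppose that $\C_0$ is regular, and that in each simple factor of $G$ at least two of $\C_1,\dots,\C_n$ are non-central. Then a measurable function $f$ on $Y$ which is invariant under $G$ and under Dehn twists is almost everywhere a function of $[z]$.
\end{proposition}

\subsection{Infinitesimal transitivity}
We first show that $U_\rho=0$ almost everywhere. This can be checked in each factor, after capping the holes with central holonomy. So assume that $G$ is simple and that no class is central.

Put $x_j=c_0\cdots c_j$. For $1\le j<n$, let $S_j$ be the four-holed sphere with generators $x_{j-1},c_j,c_{j+1}$. For almost every $\rho$, the $x_j$ are regular, the pairs $(x_j,c_{j+1})$ are irreducible, and the conclusion of Proposition \ref{p:four} holds on each $S_j$. A class $u\in U_\rho$ vanishes on the curves $x_j$ by (P1). Its restriction to $S_j$ is therefore parabolic, and then zero. So the affine action on $\g$ defined by $u$ has a fixed point for each $\pi_1(S_j)$. Two consecutive groups share the subgroup $\langle x_j,c_{j+1}\rangle$, which has at most one fixed point. Hence there is a common fixed point, and $u=0$.

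\subsection{The action of the Dehn twists}
Write a curve of $\mathcal D$ as $y=c_0\cdots c_j$. Its twist conjugates $c_{j+1},\dots,c_n$ by $y$. Almost surely $y$ is regular, and its projection to the product of the factors in which one of $c_1,\dots,c_j$ is non-central generates a dense subgroup of a maximal torus. In the other factors, conjugating $c_{j+1},\dots,c_n$ by the centralizer of $y$ is a global conjugation. We may assume $f$ bounded. By continuity of a torus action on $L^1$, it is then invariant under conjugation of $c_{j+1},\dots,c_n$ by the whole centralizer of $y$. So $f$ is invariant under the Goldman flows of all curves of $\mathcal D$.

Let $\mathcal B\subset Y$ be the real algebraic set where the differentials of $\mathcal A$ have rank less than $\dim Y-\dim G$. We have seen that $\mathcal B\ne Y$. By Sard's theorem and (P3), for almost every $\lambda$ the set $Y_\lambda$ is empty or is a connected manifold of irreducible points. By (P1), the Goldman vector fields and those of $\g$ span its tangent spaces outside $\mathcal B$. These smooth fields annihilate the distribution $f$. So for almost every $\lambda$, the function $f$ is locally constant on $Y_\lambda\setminus\mathcal B$, up to a null set.

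\subsection{Conclusion}
It remains to see that $\mathcal B$ has codimension at least $2$ in almost every $Y_\lambda$. Let $\Delta$ be the union of the hypersurface components of the Zariski closure of $\mathcal B$ in $Y_\CC=\prod\C_i^\CC$. The set $\mathcal B\setminus\Delta$ has codimension at least $2$ in $Y$, hence in almost every $Y_\lambda$. We show that $\Delta$ misses almost every $Y_\lambda$.

The divisor $\Delta$ is stable under complex conjugation, under $G$ and under twists. The coordinate ring of $G_\CC^{n+1}$ is factorial and its units are constant \cite{popov}. So the preimage of $\Delta$ under an orbit map $G_\CC^{n+1}\to Y_\CC$, based at a point of $Y$, has a reduced equation $Q$, unique up to a scalar. The stabilizer of the base point in $G^{n+1}$ multiplies $Q$ by a unitary character. Hence $|Q|^2$ descends from $G^{n+1}$ to a polynomial $P\ge0$ on $Y$, with divisor $2\Delta$.

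Twists and elements of $G$ multiply $P$ by constants, which equal $1$ since the maximum of $P$ on $Y$ is unchanged. The previous subsection applies to $P$. By continuity, $P$ is constant on almost every $Y_\lambda$. Since $\{P=0\}$ is a null set, this constant is almost never zero. This proves Proposition \ref{p:planar}.\qed

\section{Simply connected groups}\label{s:sc}

We return to $M$ and assume \eqref{e:H}. Let $f$ be a $\K_M$-invariant measurable function on $\X_\C(M)$.

\subsection{Comparison of two decompositions}
The twists about curves of $S$ belong to $\K_M$. They preserve each sheet and act on it as they do on $\Sigma^\circ$. If $g=1$, we apply Proposition \ref{p:planar} with $\C_1$ as the regular class. If $g\ge2$, we fix the classes of $k_2,\dots,k_g$ and apply it with $[k_2]$ as the regular class. In both cases $z=k_1^{-1}$, and we find:
\begin{equation}\label{e:F}
\begin{gathered}
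\text{in every standard system, $f$ is almost everywhere}\\
\text{a function of }([a_1],\dots,[a_g]).
\end{gathered}
\end{equation}
Only this property will be used below. The spaces $\Hom_\C$ and $R$, their components and the sheets are products over the simple factors of $G$. Property \eqref{e:F} passes to almost every slice in the direction of one factor. By Fubini's theorem we may thus assume that $G$ is simple.

Fix an index $j$. Put $a=a_j$, $k=a^2$ and $\lambda=([a_l])_{l\ne j}$. Count the letters $k_l$ as non-central. By \eqref{e:H}, we can order the letters so that the relation reads
$$k\,e\,e_2\cdots e_n\,x=1,$$
where $e$ and $e_2$ are non-central, and where $x$ is $c_1$ if $g=1$ and some $k_l$ if $g\ge2$. We call $(e_2,\dots,e_n,x)$ the {\it tail}.

Suppose that the tail is irreducible and that $k_l$ is regular for all $l\ne j$. By Lemma \ref{l:diff}(a), the product of the tail can be varied freely while its classes stay fixed. So $\rho\in R$, and
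\begin{equation}\label{e:sub}
\rho\longmapsto(a,e,\lambda)\quad\text{is a submersion at }\rho .
\end{equation}
The target is the manifold of triples in which $e$ has the class prescribed by $\C$ and $\lambda$. If in addition $(a,e)$ is irreducible, we say that $\rho$ is {\it good} for $j$.

\begin{lemma}\label{l:good}
Near a good point, $f$ is almost everywhere a function of $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{e:F} and \eqref{e:slide}, we have $f=F(a,\lambda)=F'(ae,\lambda)$, where $F$ and $F'$ are class functions of their first variable. The map
$$(\rho,h,h')\longmapsto(hah^{-1},\,h'ae\,h'^{-1},\,\lambda)$$
is a submersion at $(\rho,1,1)$. Indeed, by \eqref{e:sub} it suffices to check this with $\lambda$ fixed. A pair $(\xi,\xi')$ orthogonal to the image satisfies $\xi\in\g^a$, $\xi'\in\g^{ae}$ and $\xi+\xi'=0$, so it is zero. Hence $F(w,\lambda)=F'(w',\lambda)$ for almost all $(w,w',\lambda)$ in a product of open sets, and there $F$ does not depend on $w$.
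\end{proof}

\begin{lemma}\label{l:sheet}
The function $f$ is almost everywhere constant on each sheet.
\end{lemma}

\begin{proof}
The letter $e$ and the tail are free coordinates on $\Sigma$. On a sheet, both $x$ and $a$ are regular. By Lemma \ref{l:class}(a), the tail is irreducible outside a set of codimension at least $2$. By \eqref{e:sub} and the same lemma, so is $(a,e)$. Thus the points which are good for every $j$ form a connected open set of full measure in the sheet. Near such a point, $([a_1],\dots,[a_g])$ is a submersion, and Lemma \ref{l:good} shows that $f$ depends on none of these variables.
\end{proof}

Let $\mathcal F$ be an open facet of $\Al$. We say that $\mathcal F$ is {\it crossable} for $j$ if $\Sigma$ has a point where $[k]\in\mathcal F$, the other $k_l$ are regular, and the tail is irreducible. The {\it type} of the common facet of two adjacent small alcoves is the facet of $\Al$ onto which squaring maps it.

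\begin{lemma}\label{l:cross}
Suppose that two sheets differ only in their $j$-th small alcoves, and that these are adjacent along a facet of crossable type. Then $f$ takes the same value on both.
\end{lemma}

\begin{proof}
Take a point of $\Sigma$ as in the definition. Choose square roots with $[a]$ in the common facet and the other $[a_l]$ in the prescribed small alcoves. The common facet lies in $\Al^\circ$, so $a$ is regular. By \eqref{e:sub} and Lemma \ref{l:class}(a), we can move to a good point without changing $a$. Near this point $f$ depends only on $\lambda$, while by \eqref{e:sub} we can move $[a]$ to either side of the facet with $\lambda$ fixed.
\end{proof}

\subsection{Genus at least two}
Here every facet is crossable. Choose $k$ with class in $\mathcal F$, and give regular classes to the letters $k_l$ other than $k$ and $x$. By Lemma \ref{l:class}(c), choose $e$ so that $ke$ is regular. By Lemma \ref{l:class}(a), choose $e_2$ so that $(ke,e_2)$ is irreducible. The letter $x$ is unconstrained, so we can solve the relation for it. The tail is then irreducible, and by Lemma \ref{l:diff}(a) a small perturbation within the chosen classes makes $x$ regular.

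By Lemmas \ref{l:sheet} and \ref{l:cross}, $f$ is almost everywhere constant. So $\K_M$ acts ergodically on $\X_\C(M)$.

\subsection{Genus one}
Lemma \ref{l:sheet} gives Theorem \ref{t:one}(a) for simply connected $G$, with at most $2^r$ ergodic components. For (b), we fix the other classes and let $\C_1=[x]$ vary. Let $Q_{\mathcal F}\subset\Al$ be the set of $\C_1$ for which $\Sigma$ has a point with $[k]\in\overline{\mathcal F}$.

\begin{lemma}\label{l:hyper}
The facet $\mathcal F$ is crossable for every $\C_1\in Q_{\mathcal F}$ outside finitely many hyperplanes.
\end{lemma}

\begin{proof}
Inversion acts linearly on $\Al$. So by (P3), the sets
$$P_1=\{([k],[ke])\}\qquad\text{and}\qquad P_2=\{([y],[(ye_2\cdots e_n)^{-1}])\},$$
where $k$ and $y$ range over $G$, are polytopes in $\Al^2$.

Suppose that $y\in\exp\Al^\circ$ and that $(y,e_2,\dots,e_n)$ is reducible. These elements then lie in the centralizer $G'$ of a circle in $T$. There are finitely many such groups $G'$, and for each we fix a non-trivial character $\vartheta$. It takes finitely many values on $[e_i]\cap G'$, so $\vartheta(ye_2\cdots e_n)/\vartheta(y)$ lies in a finite set. The corresponding point of $P_2$ therefore lies in a finite union $\mathcal H$ of hyperplanes, each of whose equations involves the second coordinate.

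Let $Q'$ be the set of $\lambda_1\in\Al^\circ$ for which there are $\kappa\in\mathcal F$ and $\kappa'\in\Al^\circ$ with $(\kappa,\kappa')\in P_1$ and $(\kappa',\lambda_1)\in P_2\setminus\mathcal H$. It is a finite union of sets defined by linear equations and inequalities. If $\C_1\in Q'$, we conjugate the two configurations so that $y=ke$, and we see that $\mathcal F$ is crossable.

Finally $Q'$ is dense in $Q_{\mathcal F}$. Indeed, by Lemma \ref{l:class} we can perturb $(k,e,e_2,\dots,e_n)$ so that $[k]\in\mathcal F$, the element $y=ke$ is regular, and $(y,e_2)$ is irreducible. With $[y]$ fixed, the class of the product then fills an open set, so we can avoid $\mathcal H$ and the walls of $\Al$. The set $\overline{Q'}\setminus Q'$ lies in finitely many hyperplanes.
\end{proof}

Suppose that $\C_1$ avoids these hyperplanes for every $\mathcal F$. Let $\rho\in\Hom_\C$. Any two small alcoves whose closures contain $[a]$ are joined by a chain of adjacent ones, such that all the common facets have $[a]$ in their closures. If $\mathcal F$ is the type of one of these facets, then $[a^2]\in\overline{\mathcal F}$. So $\C_1\in Q_{\mathcal F}$, and $\mathcal F$ is crossable. By Lemma \ref{l:cross}, $f$ has one and the same value on the sheets of all these small alcoves. This value is a locally constant function of $\rho\in\Hom_\C$, and it equals $f$ almost everywhere. This proves Theorem \ref{t:one}(b) for simply connected $G$.

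\section{Arbitrary compact connected groups}\label{s:general}

\subsection{Ergodicity}\label{s:cover}
Take a finite covering $G_0\times Z\to G$, where $G_0$ is simply connected and $Z$ is a torus, and lift the classes $\C_i$. The solutions of $q=\zeta$ in $G_0\times Z$, as $\zeta$ runs over the kernel, form a finite covering of $\Hom_\C$. For each $\zeta$, they are the representations of $M$ minus a disc with central holonomy around the new hole. Twists and separating twists of this surface map to those of $M$, and our hypotheses are unchanged. Each component of $\Hom_\C$ is the image of a component of the covering. So we may assume that $G=G_0\times Z$.

Now $\Hom_\C$ is a product, and $\K_M$ acts trivially on the factor corresponding to $Z$. This factor is finite if $g=1$ or if $Z$ is trivial. So Section \ref{s:sc} proves Theorem \ref{t:one} and the last two assertions of Theorem \ref{t:two}. It also reduces the implication (c)$\Rightarrow$(a) to the case $G=Z$.

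Write $Z$ additively. A component of $\Hom_\C$ is then given by $\sum a_j=w$, where $2w=-\sum c_i$. The twist about $A_jA_{j+1}$ acts by
$$(a_j,a_{j+1})\longmapsto(a_j+b,\,a_{j+1}-b),\qquad b=a_j+a_{j+1}.$$
If $g\ge3$, then $b$ almost surely generates a dense subgroup of $Z$. An invariant function is then invariant under $(a_j,a_{j+1})\mapsto(a_j+t,a_{j+1}-t)$ for all $t$ and all $j$, so it is constant. If $g=2$, then $b=w$. Cut $M$ along $A_1A_2$, and take a curve surrounding one side of the cut and the $i$-th hole. Its twist translates $a_1$ by $\pm(w+c_i)$. By (c), the translations by $w$ and by the $w+c_i$ generate a dense subgroup, so they act ergodically. This proves (c)$\Rightarrow$(a).

Almost every $\C$ consists of regular classes, each of which generates a dense subgroup of $G/[G,G]$. Also $\chi(M)\le-2$ means $g+m\ge4$. In genus one, the set of $\C$ for which some closed facet is attained but is not crossable is semi-algebraic, and it is null by Lemma \ref{l:hyper} and Fubini's theorem. Theorem \ref{t:generic} follows.\qed

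\subsection{Necessity of the conditions}
The implication (a)$\Rightarrow$(b) of Theorem \ref{t:two} is clear. Suppose that (c) fails. We find a continuous $\Gamma_M$-invariant map which is not locally constant on $R$. Note that $R\ne\emptyset$ for $g\ge2$, as one sees with representations into a maximal torus.

First let $g=2$, and let $\vartheta$ be a non-trivial character of $G$ which is trivial on the $\C_i$. Then $\vartheta^2\circ\rho$ factors through the first homology of the closed Klein bottle modulo torsion. This group is infinite cyclic, generated by $A_1$. So $\operatorname{Re}\vartheta(a_1)^2$ is invariant. It varies when $(a_1,a_2)$ is replaced by $(a_1t,a_2t^{-1})$ with $t$ central.

Next let $g+m_\s\le3$. The action of $\pi$ on $\s$ factors through the surface obtained by capping the holes which act trivially. This surface is $N_{2,0}$, $N_{3,0}$ or $N_{2,1}$. Each has a curve $\delta$, given below, which is fixed by all mapping classes up to isotopy and orientation (see \cite{gendulphe,palesi}). So the class of $\Ad\rho(\delta)|_\s$, taken up to inversion, is invariant. To see that it varies, we may assume as in Section \ref{s:cover} that $G$ is simple and simply connected, and that the relator equals a central element $\zeta$.

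\begin{itemize}
\item For $N_{2,0}$, the curve $\delta=A_1^2$ generates the center of the fundamental group. The element $a_1$ ranges over an open subset of $G$.
\item For $N_{3,0}$, write the relation as $[x,y]a^2=\zeta$. Then $\delta=a$ is the one-sided curve with orientable complement. The pair $(x,y)$ ranges over an open subset of $G^2$, on which the class of $[x,y]$ is not constant.
\item For $N_{2,1}$, write the relation as $aba^{-1}bc=\zeta$, with $c\in\C_1$ non-central. Then $\delta=b$ is the non-separating two-sided curve. Suppose that $[b]$ is constant on an open subset of $R$, which has dimension $\dim G+\dim\C_1$. The fibers of $\rho\mapsto(b,c)$ lie in cosets of the centralizer of $b$, so the image has interior in $[b]\times\C_1$. By analyticity, $[bc]=\zeta[b^{-1}]$ on all of $[b]\times\C_1$. By Lemma \ref{l:fourier}(a),(b), $b$ must be central. Then $c$ is central, a contradiction.
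\end{itemize}
This completes the proof of Theorem \ref{t:two}.\qed

\subsection{An example in genus one}\label{s:example}
Let $M=N_{1,3}$ and $G=\SU(2)$, seen as the unit sphere in $\R^4$. Let $\mathcal U$ be the set of representations for which $c_1,c_2,c_3$ are at distance less than $\pi/3$ from $1$. On $\mathcal U$ we have $a^2\ne-1$. So $\mathcal U$ has two components $\mathcal U^\pm$, distinguished by the sign of $\tr a$, each a product of three balls. They contain the central representations $a=\pm1$, $c_i=1$, which are fixed by $\Gamma_M$. Hence both are invariant. For all these boundary conditions, $\X_\C(M)$ has two invariant components of positive measure.

Now let each $\C_i$ be the class at distance exactly $\pi/3$. By the equality case of the triangle inequality, $\tr a=0$ holds exactly when $c_1=c_2=c_3$, and then $a$ is any element of trace zero. This locus is connected, and it is null since it has dimension $4<6$. Each of the sets $\{\pm\tr a>0\}$ is a copy of $\C_1^3$ minus the diagonal. It is connected and not compact, so its closure meets the locus $\tr a=0$. Thus $\X_\C(M)$ is connected.

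However $\{\tr a>0\}$ lies in the closure of $\mathcal U^+$, so $\Gamma_M$ maps it into $\{\tr a\ge0\}$. It is therefore invariant up to a null set, and the action is not ergodic.

\end{document}
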